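\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rice}{\mathrm{Ric}_{\mathrm{e}}}
\newcommand{\kbar}{\overline{\kappa}}
\newcommand{\one}{\mathbf{1}}

\title{A four-point inequality and curvature lower bounds\\ for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pedrotti used Conforti's contractive coupling rates to bound from below the
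entropic curvature of the Curie--Weiss, Ising and hardcore models. More
generally, he proved a Bochner-type inequality with an arbitrary concave weight
function for four classes of reversible Markov chains. We give a short proof of
these results, with the same hypotheses and constants, in which no coupling
appears. It rests on one elementary inequality for four states, which are
allowed to coincide. Summed over the transition graph in the manner of Erbar,
Henderson, Menz and Tetali, this inequality gives a single criterion that covers
all four classes.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ generate an irreducible continuous time Markov chain on a finite set
$\Omega$, reversible with respect to a probability measure $m$. The distance
from equilibrium of a probability density $\rho$ can be measured by its relative
entropy $\cH(\rho)=\mathbb{E}_m[\rho\log\rho]$. The decay estimate
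\begin{equation}\label{eq:decay}
  \cH(e^{tL}\rho)\le e^{-2Kt}\,\cH(\rho)
\end{equation}
is equivalent to a modified log-Sobolev inequality and is a standard way to
bound mixing times. This paper is about a stronger, geometric property of the
chain.

\paragraph*{Curvature of Markov chains}
Maas \cite{Maa11} constructed a transport metric $\cW$ on probability densities
for which $e^{tL}$ is the gradient flow of $\cH$. Following Erbar and Maas
\cite{EM12} (see also Mielke \cite{Mie13}), one says that the \emph{entropic
curvature} is at least $K$, and writes $\rice\ge K$, if $\cH$ is $K$-convex along
$\cW$-geodesics. This implies \eqref{eq:decay}, and also that $e^{tL}$ contracts
$\cW$ by the factor $e^{-Kt}$. The condition is equivalent to an explicit
inequality $\cB\ge K\cA$ built from the logarithmic mean. Replacing this mean by
other weight functions $\theta$ gives the discrete Bakry--\'Emery condition and
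the geodesic convexity of other entropies \cite{EM14}.

\paragraph*{Earlier methods and Pedrotti's results}
Two methods have been used to prove $\cB\ge K\cA$ for the models considered here.
The first expands $\cB$ over pairs of adjacent edges of the transition graph and
estimates groups of terms. Erbar, Maas and Tetali \cite{EMT15} grouped them into
triangles and squares, and Fathi and Maas \cite{FM16} developed a general version
based on \cite{CDP09}. Erbar, Henderson, Menz and Tetali \cite{EHMT17} obtained
in this way a perturbative criterion, and with it positive entropic curvature for
the Curie--Weiss, Ising and hardcore models. Their approach has recently been
applied to point processes \cite{EHS26}.

The second method is due to Pedrotti \cite{Ped25} and uses the contractive
coupling rates of Conforti \cite{Con22}. It gives better constants for these
three models and works for every concave $\theta$. Pedrotti treats Glauber
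dynamics, the Bernoulli--Laplace model, the hardcore model and interacting random
walks. Each class needs its own coupling and its own list of identities, which
are used to show that the non-coalescing part of the coupling cancels. Nine sums
are shown to vanish in this way.

\paragraph*{Our contribution and organization of the paper}
We show that a pared-down form of the first method proves all four of Pedrotti's
theorems at once. In particular we obtain his main result, which we now state.
The models are defined in Section~\ref{sec:applications}.

\begin{theorem}[{\cite[Thm.~1.1]{Ped25}}]\label{thm:main}
Let $\beta>0$.
\begin{itemize}
\item If $\beta\le\frac12$, the Curie--Weiss model with any number $N$ of spins
satisfies
\[
  \rice\ge(1-\beta)+(1-2\beta)e^{-\beta}.
\]
\item If $2d(1-e^{-2\beta})e^{4\beta d}\le1$, the Ising model on a finite subset
of $\Z^d$ satisfies
\[
  \rice\ge1+e^{-2\beta d}-3d(1-e^{-2\beta})e^{2\beta d}.
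\]
\item If $\beta\Delta\le1$, the hardcore model on a graph of maximum degree
$\Delta$ satisfies
\[
  \rice\ge\frac{1-\beta(\Delta-1)}{2}+\min\{\beta,1-\beta\Delta\}.
\]
\end{itemize}
\end{theorem}

\noindent In \cite{Ped25} the first bound is stated in the limit $N\to\infty$.

The way we sum over the graph comes from \cite{EHMT17}, and for triangles from
\cite{EMT15}. We add three observations. First, the separate estimates of those
papers for squares, triangles, diagonal terms and leftover terms are all one
inequality, evaluated at four states that need not be distinct. Its proof takes
three lines and applies to every concave $\theta$. Second, adding the
contributions of the two ends of an edge before minimizing over edges produces
constants of Pedrotti's form. Third, the coefficients that come out of the
summation are, in each model, the coalescence rates of Conforti's coupling. The
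coupling therefore never has to be constructed, and no cancellation is left to
check. Remark~\ref{rmk:comparison} gives the attributions in more detail.

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} states the inequality $\cB\ge K\cA$ and its
equivalence with $\rice\ge K$. This equivalence is the only outside result that
we use.
\item Section~\ref{sec:four} proves the four-point inequality
(Lemma~\ref{lem:four}) and the resulting criterion (Theorem~\ref{thm:criterion}).
\item Section~\ref{sec:applications} evaluates the criterion for the four classes
of chains, which involves only their jump rates. It includes the constants for
the Curie--Weiss and Ising models, which \cite{Ped25} quotes from \cite{Con22}.
\end{itemize}
The results of \cite[Sec.~5]{Ped25} on coarse Ricci curvature are a separate
subject and are not discussed here.

\section{Preliminaries and main inequality}\label{sec:prelim}

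We assume $|\Omega|\ge2$ and write
\[
  L\psi(x)=\sum_{y\in\Omega}Q(x,y)\bigl(\psi(y)-\psi(x)\bigr),
\]
with $Q\ge0$ and $Q(x,x)=0$. Reversibility means that $w(x,y):=m(x)Q(x,y)$ is
symmetric. The \emph{transition graph} has an edge $\{x,y\}$, written $x\sim y$,
whenever $w(x,y)>0$. We denote its set of edges by $E$.

The weight function is fixed throughout, and is subject to the same hypotheses as
in \cite{Ped25}.

\begin{assumption}\label{ass:theta}
The function $\theta\colon(0,\infty)^2\to[0,\infty)$ is symmetric,
differentiable, concave and not identically zero.
\end{assumption}

Let $M_\theta\in[0,1]$ be the largest constant such that
\begin{equation}\label{eq:M}
  \theta(s,s)+\theta(t,t)\ge2M_\theta\,\theta(s,t)\qquad\text{for all }s,t>0.
\end{equation}
For $\rho\colon\Omega\to(0,\infty)$ and $\psi\colon\Omega\to\R$ we abbreviate
$\rho_x=\rho(x)$, $\psi_x=\psi(x)$ and $\theta_{xy}=\theta(\rho_x,\rho_y)$, and we
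set
\begin{align*}
  \cA(\rho,\psi)&=\sum_{\{x,y\}\in E}w(x,y)\,\theta_{xy}\,(\psi_y-\psi_x)^2,\\
  \cB(\rho,\psi)&=\frac14\sum_{x,y\in\Omega}w(x,y)
    \bigl[\partial_1\theta(\rho_x,\rho_y)L\rho(x)
         +\partial_2\theta(\rho_x,\rho_y)L\rho(y)\bigr](\psi_y-\psi_x)^2\\
  &\quad-\frac12\sum_{x,y\in\Omega}w(x,y)\,\theta_{xy}\,(\psi_y-\psi_x)
    \bigl(L\psi(y)-L\psi(x)\bigr).
\end{align*}
The inequality to be proved is
\begin{equation}\label{eq:main}
  \cB(\rho,\psi)\ge K\cA(\rho,\psi)\qquad
  \text{for all }\rho\colon\Omega\to(0,\infty)\text{ and }\psi\colon\Omega\to\R.
\end{equation}

The logarithmic mean $\theta_1(s,t)=\int_0^1s^{1-p}t^p\,dp$ satisfies
Assumption~\ref{ass:theta}. Since $\theta_1(s,s)=s$ and
$\theta_1(s,t)\le\frac{s+t}2$, we have $M_{\theta_1}=1$.

\begin{proposition}[{\cite[Sec.~4]{EM12}; in this form, \cite[Prop.~2.2]{EHMT17}}]
\label{prop:EM}
Let $K\in\R$. A finite, irreducible and reversible chain satisfies $\rice\ge K$
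if and only if \eqref{eq:main} holds with $\theta=\theta_1$.
\end{proposition}

\section{Four-point inequality and curvature lower bound}\label{sec:four}

Fix $\rho$ and $\psi$. For any $x,y,z\in\Omega$ put
\begin{align*}
  W(x,y,z)&=m(x)Q(x,y)Q(x,z)=w(x,y)Q(x,z),\\
  b(x,y,z)&=\tfrac12\,\partial_1\theta(\rho_x,\rho_y)(\rho_z-\rho_x)(\psi_y-\psi_x)^2
            +\theta_{xy}(\psi_y-\psi_x)(\psi_z-\psi_x).
\end{align*}
In the definition of $\cB$, exchange $x$ and $y$ in the terms containing
$L\rho(y)$ and $L\psi(y)$, using $\partial_2\theta(s,t)=\partial_1\theta(t,s)$.
Writing out $L$ then gives
\begin{equation}\label{eq:expansion}
  \cB(\rho,\psi)=\sum_{x,y,z\in\Omega}W(x,y,z)\,b(x,y,z).
\end{equation}

\begin{lemma}[Four-point inequality]\label{lem:four}
For all $x,y,z,v\in\Omega$, distinct or not,
\[
  b(x,y,z)+b(y,x,v)+b(z,v,x)+b(v,z,y)
  \ge\tfrac12(\theta_{xy}+\theta_{zv})(\psi_y-\psi_x-\psi_v+\psi_z)^2.
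\]
\end{lemma}

\begin{proof}
Let $g=\psi_y-\psi_x$ and $h=\psi_v-\psi_z$. Since $\theta$ is symmetric and lies
below its tangent planes,
\begin{align*}
  b(x,y,z)+b(y,x,v)
  &=\tfrac12g^2\,\nabla\theta(\rho_x,\rho_y)\cdot(\rho_z-\rho_x,\rho_v-\rho_y)
    +\theta_{xy}\,g(g-h)\\
  &\ge\tfrac12g^2(\theta_{zv}-\theta_{xy})+\theta_{xy}\,g(g-h)\\
  &=\tfrac12\bigl(\theta_{zv}g^2-\theta_{xy}h^2\bigr)+\tfrac12\theta_{xy}(g-h)^2.
\end{align*}
Add the same inequality with the pairs $(x,y)$ and $(z,v)$ exchanged.
\end{proof}

Note that $b(x,y,z)=0$ when $y=x$ or $z=x$. Letting points coincide in the lemma,
we therefore find
\begin{alignat}{2}
  &v=x:&\qquad b(x,y,z)+b(x,z,y)&\ge-b(y,x,x)-b(z,x,x),\label{eq:fold}\\
  &v=z:&\qquad b(x,y,z)+b(y,x,z)&\ge\tfrac12\theta_{xy}(\psi_y-\psi_x)^2,
    \label{eq:triangle}\\
  &v=z=x:&\qquad b(y,x,x)&\ge\tfrac12(\theta_{xy}+\theta_{xx})(\psi_y-\psi_x)^2.
    \label{eq:edge}
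\end{alignat}

It remains to distribute the weights $W$ in \eqref{eq:expansion} among these
inequalities. A \emph{corner} at $x$ is a triple $(x,y,z)$ in which $y$ and $z$
are distinct neighbours of $x$, and its \emph{weight} is $W(x,y,z)$. The corner
belongs to a cycle of the transition graph if that cycle uses the edges $\{x,y\}$
and $\{x,z\}$. Thus a cycle has two corners at each of its vertices, and they have
the same weight.

Choose a family of triangles and squares (cycles of length $3$ and $4$), no two
of which have a corner in common. We call them \emph{faces}. Let $r(F)$ be the
smallest weight of a corner of the face $F$, and define the \emph{excess} of a
corner by
\[
  R(x,y,z)=\begin{cases}
    W(x,y,z)-r(F)&\text{if $(x,y,z)$ belongs to the face $F$,}\\
    W(x,y,z)&\text{if $(x,y,z)$ belongs to no face.}
  \end{cases}
\]
The excess is non-negative and symmetric in $y,z$. For $x\sim y$ set
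\begin{equation}\label{eq:kappa}
  \kappa(x,y)=Q(y,x)-\sum_{z\sim x,\ z\ne y}\frac{R(x,y,z)}{w(x,y)},
  \qquad
  \tau(x,y)=\sum_{T}\frac{r(T)}{w(x,y)},
\end{equation}
where $T$ runs over the triangular faces with $\{x,y\}$ as an edge. Finally, let
\[
  \kappa_*=\min_{x\sim y}\bigl[\kappa(x,y)+\kappa(y,x)+\tau(x,y)\bigr],
  \qquad
  \kbar=\min_{x\sim y}\kappa(x,y).
\]

\begin{theorem}\label{thm:criterion}
Let $\theta$ satisfy Assumption~\ref{ass:theta}. If $\kbar\ge0$, then
\eqref{eq:main} holds with
\[
  K=\frac{\kappa_*}2+M_\theta\,\kbar.
\]
\end{theorem}

\begin{proof}
A triple of positive weight is either a corner or of the form $(y,x,x)$ with
$x\sim y$. Write $b(F)$ for the sum of $b$ over the corners of a face $F$. Then
\eqref{eq:expansion} becomes
\begin{equation}\label{eq:split}
  \cB(\rho,\psi)=\sum_{(x,y):\,x\sim y}w(x,y)Q(y,x)\,b(y,x,x)
  +\sum_{\text{corners}}R(x,y,z)\,b(x,y,z)+\sum_{\text{faces}}r(F)\,b(F).
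\end{equation}
Since $R$ is non-negative and symmetric in $y,z$, inequality \eqref{eq:fold}
bounds the second sum from below by $-\sum_{\text{corners}}R(x,y,z)\,b(y,x,x)$.
The first two sums together are therefore at least
\[
  \sum_{(x,y):\,x\sim y}w(x,y)\kappa(x,y)\,b(y,x,x)
  \ge\frac12\sum_{(x,y):\,x\sim y}w(x,y)\kappa(x,y)
     (\theta_{xy}+\theta_{xx})(\psi_y-\psi_x)^2,
\]
by \eqref{eq:edge} and $\kappa\ge0$.

Now consider the third sum. If $F$ is a square with consecutive vertices
$x,y,v,z$, then Lemma~\ref{lem:four} covers four of its eight corners, and the
lemma with $y$ and $z$ exchanged covers the other four. Hence $b(F)\ge0$. If $F$
is a triangle, then \eqref{eq:triangle}, applied once to each edge, covers its six
corners. Hence the third sum is at least
$\frac12\sum_{\{x,y\}\in E}w(x,y)\tau(x,y)\theta_{xy}(\psi_y-\psi_x)^2$.

Collecting the terms that belong to each edge, we obtain
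\begin{multline*}
  \cB(\rho,\psi)\ge\frac12\sum_{\{x,y\}\in E}w(x,y)(\psi_y-\psi_x)^2\\
  \times\Bigl[\bigl(\kappa(x,y)+\kappa(y,x)+\tau(x,y)\bigr)\theta_{xy}
  +\kappa(x,y)\theta_{xx}+\kappa(y,x)\theta_{yy}\Bigr].
\end{multline*}
By \eqref{eq:M}, the bracket is at least $(\kappa_*+2M_\theta\kbar)\theta_{xy}$.
\end{proof}

In the applications the excess is easy to read off. Call a square face
\emph{balanced} if its smallest corner weight is attained at two opposite
vertices. The minimum is then attained at an endpoint of each edge. So if the
consecutive vertices are $x,y,v,z$, we have
$r(F)=w(x,y)\min\{Q(x,z),Q(y,v)\}$. With $a_+=\max\{a,0\}$, it follows that
\begin{equation}\label{eq:excess}
  \frac{R(x,y,z)}{w(x,y)}=\begin{cases}
    \bigl(Q(x,z)-Q(y,v)\bigr)_+&\text{if $(x,y,v,z)$ is a balanced face,}\\
    Q(x,z)&\text{if $(x,y,z)$ belongs to no face.}
  \end{cases}
\end{equation}

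\begin{remark}[Comparison with \cite{EMT15,EHMT17,Ped25}]\label{rmk:comparison}
For the logarithmic mean, the expansion \eqref{eq:expansion} is
\cite[Lem.~3.1]{EMT15}, and the bounds for triangles and squares are
\cite[Lem.~3.3 and 3.4]{EMT15}. For the same mean, \eqref{eq:fold} is
\cite[Lem.~3.7]{EHMT17}, where it is proved by diagonal dominance and traced back
to \cite{DP13}, and \eqref{eq:edge} is implicit in the proof of
\cite[Lem.~3.6]{EHMT17}. The algebra in Lemma~\ref{lem:four} is that of the bound
for squares, which goes back to \cite[Prop.~5.4]{EM12}. That concavity suffices
for it, without homogeneity, is used in \cite[Sec.~3]{Ped25}. What we add is that
this one computation contains the other three.

Subtracting the smallest corner weight of each square and charging the excess to
the diagonal terms is the strategy of \cite{EHMT17}. For commuting moves and
$\theta=\theta_1$, Theorem~1.1 of that paper gives the constant $2\kbar$ in our
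notation. This is at most $\frac{\kappa_*}2+\kbar$.
\end{remark}

\section{Applications}\label{sec:applications}

The four theorems below are those of \cite[Sec.~4.1--4.4]{Ped25}. In each of them
$\theta$ is any function satisfying Assumption~\ref{ass:theta}, and each proof
consists of naming the faces and evaluating \eqref{eq:kappa}.
Theorem~\ref{thm:main} follows from \eqref{eq:CW}, \eqref{eq:Ising} and
Theorem~\ref{thm:hardcore}, by taking $\theta=\theta_1$ and applying
Proposition~\ref{prop:EM}.

\subsection{Glauber dynamics}

Let $G$ be a set of commuting involutions of $\Omega$, none of them the identity.
Given $H\colon\Omega\to\R$ and $\beta>0$, let $m\propto e^{-\beta H}$. For each
$\sigma\in G$ the chain jumps from $x$ to $\sigma x$ at rate
\[
  c(x,\sigma)=e^{-\frac\beta2(H(\sigma x)-H(x))}=\sqrt{m(\sigma x)/m(x)}.
\]
As always, the chain is assumed irreducible. Define
\[
  \kappa_\sigma(x)=c(\sigma x,\sigma)
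  -\sum_{\gamma\in G\setminus\{\sigma\}}\bigl(c(x,\gamma)-c(\sigma x,\gamma)\bigr)_+.
\]

\begin{theorem}\label{thm:glauber}
If $\kappa_\sigma(x)\ge0$ for all $x$ and $\sigma$, then \eqref{eq:main} holds with
\[
  K=\frac12\min_{x,\sigma}\bigl[\kappa_\sigma(x)+\kappa_\sigma(\sigma x)\bigr]
    +M_\theta\min_{x,\sigma}\kappa_\sigma(x).
\]
\end{theorem}

\subsubsection{Proof of Theorem \ref{thm:glauber}}
The group generated by $G$ is abelian and acts transitively, so only its identity
has a fixed point. Hence the states $\sigma x$, $\sigma\in G$, differ from each
other and from $x$, and $Q(x,\sigma x)=c(x,\sigma)$. Take as faces the squares
$(x,\sigma x,\gamma\sigma x,\gamma x)$ with $\sigma\ne\gamma$. Every corner belongs
to exactly one of them. The weight of a corner $(x,y,z)$ is $\sqrt{m(y)m(z)}$, so
opposite vertices of a face carry equal weights and every face is balanced. By
\eqref{eq:excess}, $\kappa(x,\sigma x)=\kappa_\sigma(x)$. Since $\tau=0$,
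Theorem~\ref{thm:criterion} gives the claim.\qed

\subsubsection{Examples of Glauber dynamics}
Let $\Omega=\{-1,1\}^\Lambda$ with $\Lambda$ finite, and let $G$ consist of the
spin flips $\sigma_i$, $i\in\Lambda$. Take $H(x)=-\frac12\sum_{i\ne j}J_{ij}x_ix_j$,
where the sum is over ordered pairs and $J_{ij}=J_{ji}\ge0$. Write
$\kappa_i=\kappa_{\sigma_i}$ and
\[
  c_i(x)=c(x,\sigma_i)=\exp\Bigl(-\beta x_i\sum_{j\ne i}J_{ij}x_j\Bigr).
\]
Then $c_i(\sigma_ix)=1/c_i(x)$, and $c_j(\sigma_ix)=e^{2\beta J_{ij}x_ix_j}c_j(x)$
for $j\ne i$. Therefore
\begin{equation}\label{eq:spin}
  \kappa_i(x)=\frac1{c_i(x)}-\sum_{j:\,x_j\ne x_i}\bigl(1-e^{-2\beta J_{ij}}\bigr)c_j(x).
\end{equation}

\paragraph*{Curie--Weiss model}
Here $|\Lambda|=N$ and $J_{ij}=1/N$. Put $\varepsilon=e^{2\beta/N}-1$ and
$a=(N-1)\varepsilon$, and suppose that $a\le1$. Let $k$ be the number of spins
that disagree with $x_i$, and let $u=N-1-2k$. Then $c_i(x)=e^{-\beta u/N}$, while
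$c_j(x)=e^{\beta(u+2)/N}$ whenever $x_j\ne x_i$. So \eqref{eq:spin} reads
\[
  \kappa_i(x)=e^{\beta u/N}(1-k\varepsilon)\ge e^{-\beta}(1-a)\ge0.
\]
We have $1-k\varepsilon=1-\frac a2+\frac{\varepsilon u}2$, and flipping spin $i$
changes the sign of $u$. Hence
\[
  \kappa_i(x)+\kappa_i(\sigma_ix)
  =(2-a)\cosh\frac{\beta u}N+\varepsilon u\sinh\frac{\beta u}N\ge2-a.
\]
Now let $\beta\le\frac12$. Then $a\le2\beta\le1$. This is trivial for $N=1$, and
for $N\ge2$ the bound $e^t\le1/(1-t)$, valid for $t<1$, gives
$\varepsilon\le2\beta/(N-2\beta)\le2\beta/(N-1)$. By Theorem~\ref{thm:glauber},
inequality \eqref{eq:main} holds for every $N$ with
\begin{equation}\label{eq:CW}
  K=1-\beta+M_\theta(1-2\beta)e^{-\beta}.
\end{equation}

\paragraph*{Ising model}
Here $\Lambda\subset\Z^d$, with $J_{ij}=1$ for nearest neighbours and $J_{ij}=0$
otherwise. Put $a=2d(1-e^{-2\beta})e^{2\beta d}$, so that the hypothesis in
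Theorem~\ref{thm:main} reads $a\le e^{-2\beta d}$. All rates are at most
$e^{2\beta d}$. The sum in \eqref{eq:spin} involves only neighbours of $i$, and
each of them contributes at most $a/(2d)$. Moreover, each neighbour disagrees with
spin $i$ in exactly one of the configurations $x$ and $\sigma_ix$. Thus
\[
  \kappa_i(x)\ge e^{-2\beta d}-a\ge0,\qquad
  \kappa_i(x)+\kappa_i(\sigma_ix)\ge\frac1{c_i(x)}+c_i(x)-a\ge2-a.
\]
By Theorem~\ref{thm:glauber}, inequality \eqref{eq:main} holds with
\begin{equation}\label{eq:Ising}
  K=1-\frac a2+M_\theta\bigl(e^{-2\beta d}-a\bigr).
\end{equation}
For $M_\theta=1$ this equals $1+e^{-2\beta d}-3d(1-e^{-2\beta})e^{2\beta d}$.

\subsection{Bernoulli--Laplace model}

Let $0<k<n$, let $\Omega$ be the set of $x\in\{0,1\}^n$ with $k$ ones, and let
$e_i$ denote the $i$-th unit vector. Whenever $x_i=1$ and $x_j=0$, the chain jumps
from $x$ to $x-e_i+e_j$ at rate $1$. The measure $m$ is uniform.

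\begin{theorem}\label{thm:BL}
Inequality \eqref{eq:main} holds with $K=\frac n2+M_\theta$.
\end{theorem}

\begin{remark}[Comparison with \cite{EMT15}]
For $\theta=\theta_1$ this is \cite[Thm.~4.1]{EMT15}, up to the normalization of
the rates. The count of triangles below is the one made there.
\end{remark}

\subsubsection{Proof of Theorem \ref{thm:BL}}
Take as faces all triangles, and all squares $(x,y,y+z-x,z)$ whose diagonals are
not edges. Consider a corner $(x,y,z)$, with $y=x-e_i+e_j$ and
$z=x-e_{i'}+e_{j'}$. If $i=i'$ or $j=j'$, then $y\sim z$, and the corner belongs to
one triangle and to no square face. Otherwise it belongs to one square face and to
no triangle. All corners have weight $1/|\Omega|$, which is also the value of $w$
on every edge. Hence $R=0$ and $\kappa=1$, and $\tau(x,y)$ is the number of common
neighbours of $x$ and $y$, namely $(n-k-1)+(k-1)=n-2$.
Theorem~\ref{thm:criterion} applies with $\kappa_*=n$ and $\kbar=1$.\qed

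\subsection{Hardcore model}

Fix a finite simple graph with vertex set $V$ and maximum degree $\Delta$, and let
$\Omega\subset\{0,1\}^V$ consist of the indicator vectors of its independent sets.
Whenever $x$ and $x+e_i$ both lie in $\Omega$, the chain jumps from $x$ to $x+e_i$
at rate $\beta$ and back at rate $1$. It is reversible for
$m(x)\propto\beta^{\sum_ix_i}$.

\begin{theorem}\label{thm:hardcore}
If $\beta\Delta\le1$, then \eqref{eq:main} holds with
\[
  K=\frac{1-\beta(\Delta-1)}2+M_\theta\min\{\beta,1-\beta\Delta\}.
\]
\end{theorem}

\subsubsection{Proof of Theorem \ref{thm:hardcore}}
Take as faces all squares $(x,x+e_i,x+e_i+e_j,x+e_j)$ contained in $\Omega$. No two
of them share a corner. Every corner of such a square has weight $\beta^2m(x)$,
and hence excess $0$. Subsets of independent sets are independent, so the only
corners outside the faces are the triples $(x,x+e_i,x+e_j)$ in which $i$ and $j$
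are adjacent vertices of $V$. For $x,x+e_i\in\Omega$, formula \eqref{eq:kappa}
therefore gives
\[
  \kappa(x+e_i,x)=\beta,\qquad
  \kappa(x,x+e_i)=1-\beta\,\#\{j\text{ adjacent to }i:\ x+e_j\in\Omega\}
  \ge1-\beta\Delta.
\]
Thus $\kappa_*\ge1-\beta(\Delta-1)$ and $\kbar\ge\min\{\beta,1-\beta\Delta\}\ge0$,
and Theorem~\ref{thm:criterion} gives the claim.\qed

\subsection{Interacting random walks}

Let $\N=\{0,1,\dots\}$ and $V^+,V^-\colon\N^d\to\R$. The jumps from $x$ to $x+e_i$
and to $x-e_i$ have rates
\[
  c_i^+(x)=e^{V^+(x)-V^+(x+e_i)},\qquad
  c_i^-(x)=\begin{cases}e^{V^-(x)-V^-(x-e_i)}&\text{if }x_i>0,\\
                        0&\text{if }x_i=0.\end{cases}
\]
As in \cite{Con22,Ped25}, the chain is restricted to a box
$\Omega=\{0,\dots,N\}^d$ by suppressing the jumps that leave it. It is then
reversible for $m=Z^{-1}e^{-V^+-V^-}$, where $Z$ is the normalizing constant on
the box. With $\nabla_if(x)=f(x+e_i)-f(x)$, define for $x\in\N^d$
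\[
  \kappa_i^+(x)=-\nabla_ic_i^+(x)-\sum_{j\ne i}\nabla_ic_j^-(x),\qquad
  \kappa_i^-(x)=\nabla_ic_i^-(x)+\sum_{j\ne i}\nabla_ic_j^+(x).
\]

\begin{theorem}\label{thm:IRW}
Suppose that on $\N^d$ we have $\nabla_ic_j^+\le0\le\nabla_ic_j^-$ for all
$i\ne j$, and $\kappa_i^\pm\ge0$ for all $i$. Then, for every $N\ge1$, inequality
\eqref{eq:main} holds with
\[
  K=\frac12\inf_{x,i}\bigl[\kappa_i^+(x)+\kappa_i^-(x)\bigr]
    +M_\theta\inf_{x,i}\min\{\kappa_i^+(x),\kappa_i^-(x)\}.
\]
\end{theorem}

\subsubsection{Proof of Theorem \ref{thm:IRW}}
Take as faces the unit squares $(x,y,v,z)=(x,x+e_i,x+e_i+e_j,x+e_j)$, $i\ne j$,
contained in the box. The corners at $y$ and at $z$ all have weight
$Z^{-1}e^{-V^-(x)-V^+(v)}$, and
\begin{align*}
  W(x,y,z)-W(y,x,v)&=-w(x,y)\nabla_ic_j^+(x)\ge0,\\
  W(v,z,y)-W(z,v,x)&=w(z,v)\nabla_ic_j^-(z)\ge0.
\end{align*}
So every face is balanced. A corner belongs to no face if its three points are
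collinear, and to exactly one face otherwise. For $x$ and $y=x+e_i$ in the box,
\eqref{eq:excess} and the sign conditions give
\begin{align*}
  \kappa(x,y)&=c_i^-(y)-c_i^-(x)+\sum_{j\ne i}\one_{\{x_j<N\}}\nabla_ic_j^+(x)
    \ge\kappa_i^-(x),\\
  \kappa(y,x)&=c_i^+(x)-\one_{\{y_i<N\}}c_i^+(y)-\sum_{j\ne i}\nabla_ic_j^-(x)
    \ge\kappa_i^+(x).
\end{align*}
In the second line we used that $\nabla_ic_j^-(x)=0$ when $j\ne i$ and $x_j=0$.
Theorem~\ref{thm:criterion} gives the claim.\qed

\begin{thebibliography}{EHMT17}

\bibitem[CDP09]{CDP09}
P.~Caputo, P.~Dai Pra and G.~Posta.
Convex entropy decay via the Bochner--Bakry--Emery approach.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 734--753.

\bibitem[Con22]{Con22}
G.~Conforti.
A probabilistic approach to convex $(\phi)$-entropy decay for Markov chains.
\emph{Ann. Appl. Probab.} 32 (2022), 932--973.

\bibitem[DP13]{DP13}
P.~Dai Pra and G.~Posta.
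Entropy decay for interacting systems via the Bochner--Bakry--\'Emery approach.
\emph{Electron. J. Probab.} 18 (2013), no.~52.

\bibitem[EHMT17]{EHMT17}
M.~Erbar, C.~Henderson, G.~Menz and P.~Tetali.
Ricci curvature bounds for weakly interacting Markov chains.
\emph{Electron. J. Probab.} 22 (2017), no.~40.
Numbering as in arXiv:1602.05414.

\bibitem[EHS26]{EHS26}
M.~Erbar, M.~Huesmann and H.~Stange.
Non-local transport geometry for Papangelou point processes.
arXiv:2611.22924, 2026.

\bibitem[EM12]{EM12}
M.~Erbar and J.~Maas.
Ricci curvature of finite Markov chains via convexity of the entropy.
\emph{Arch. Ration. Mech. Anal.} 206 (2012), 997--1038.

\bibitem[EM14]{EM14}
M.~Erbar and J.~Maas.
Gradient flow structures for discrete porous medium equations.
\emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1355--1374.

\bibitem[EMT15]{EMT15}
M.~Erbar, J.~Maas and P.~Tetali.
Discrete Ricci curvature bounds for Bernoulli--Laplace and random transposition
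models.
\emph{Ann. Fac. Sci. Toulouse Math.} (6) 24 (2015), 781--800.
Numbering as in arXiv:1409.8605.

\bibitem[FM16]{FM16}
M.~Fathi and J.~Maas.
Entropic Ricci curvature bounds for discrete interacting systems.
\emph{Ann. Appl. Probab.} 26 (2016), 1774--1806.

\bibitem[Maa11]{Maa11}
J.~Maas.
Gradient flows of the entropy for finite Markov chains.
\emph{J. Funct. Anal.} 261 (2011), 2250--2292.

\bibitem[Mie13]{Mie13}
A.~Mielke.
Geodesic convexity of the relative entropy in reversible Markov chains.
\emph{Calc. Var. Partial Differential Equations} 48 (2013), 1--31.

\bibitem[Ped25]{Ped25}
F.~Pedrotti.
Contractive coupling rates and curvature lower bounds for Markov chains.
\emph{Ann. Appl. Probab.} 35 (2025), 196--250.
Numbering as in arXiv:2308.00516.

\end{thebibliography}
\end{document}
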